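# Characterisation of non-singular spherical cosmologies and their evolution to FLRW

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that every bounded, smooth, positive function of time is the central density of exactly one non-singular spherical stiff fluid universe, and that there are no others. The metric is orthogonal in comoving coordinates, and neither separability nor smallness is assumed. Further, for every expanding flat FLRW model with $w\rho\le p\le\rho$, $w>0$, there is a non-singular perfect fluid universe with $0<p\le\rho$ in which each fluid line enters, and never leaves, a region that is exactly that model. This solves the isotropisation problem posed by Dadhich and Patel.

PACS numbers: 04.20.Dw, 04.20.Ex, 98.80.Jk

---

An expanding Friedmann–Lemaître–Robertson–Walker (FLRW) universe of ordinary matter begins in a singularity, and the singularity theorems [1] show that this is no accident of its symmetry. The theorems do leave a gap. Senovilla [2] found a radiation universe that is geodesically complete [3], and Ruiz and Senovilla [4] extended it to a cylindrically symmetric family. How special must such a universe be, and can it come to resemble FLRW?

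Dadhich and Patel [5] addressed both questions for metrics that are orthogonal and separable in comoving coordinates. They concluded that an inhomogeneous model must have two commuting spacelike Killing vectors ($G_2$), that the family of [4] is the only non-singular one, and that no inhomogeneous model isotropises. They left open the problem of dropping separability and finding a non-singular solution that approaches FLRW.

Non-diagonal and non-separable examples have since been found [6,7]. The widest class, due to Fernández-Jambrina and González-Romero [8], consists of stiff fluids depending on two functions, with a sufficient condition for completeness imposed on the axis. All these models are $G_2$. Senovilla's family linking non-singular and FLRW metrics [9] has anisotropic pressure in general, and the non-singular spherical models of [10] are imperfect fluids; see [11] for reviews. Complete spherical scalar field solutions are known under smallness conditions [12,13]. In those of [13] the field decays at large radius, so its gradient cannot be everywhere timelike and it is not a fluid. We know of no earlier complete perfect fluid model with $0<p\le\rho$ that is spherical and non-static, or that tends to FLRW.

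In this note we drop separability, assume spherical symmetry, and determine all non-singular stiff fluid models. We then construct models that become exactly FLRW, with a general equation of state. The method is to integrate Einstein's equations outward from the centre. Exchanging the roles of space and time is a classical device in two dimensions, and in flat spacetime a radial stiff flow is recovered from its central density in [14]. The new points are that the self-gravitating problem obeys a maximum principle for data of any size, and that the resulting bounds imply completeness.

We set $8\pi G=1$, and smooth means $C^\infty$. By a *spherical model* we mean a smooth, globally hyperbolic perfect fluid spacetime with $\rho+p>0$ and metric

$$ds^2=F\,du\,dv-r^2d\omega^2,\qquad u=t-x,\quad v=t+x. \tag{1}$$

Here $x=|\mathbf x|$ and $d\omega^2$ is the unit sphere. The domain is a connected, rotation invariant open set in $\mathbb R^4=\{(t,\mathbf x)\}$ that meets $x=0$ in a non-empty interval, the centre. Smoothness there means that $F$ and $r/x$ are smooth and even in $x$, with $F=(r/x)^2$ at $x=0$ [15]. The model is *non-singular* if all causal geodesics are complete in both directions and all polynomial invariants of the Riemann tensor are bounded.

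Let $U$ be the fluid velocity. Adapting Christodoulou's variables [12], we write

$$\sqrt{\tfrac12(\rho+p)}\;U_i\,dx^i=\alpha\,du+\beta\,dv,\qquad W=\tfrac12(\rho-p),$$

$$\lambda=r_v,\qquad \nu=-r_u,\qquad \mu=1-\frac{4\lambda\nu}{F},\qquad a=\frac\alpha\nu,\qquad b=\frac\beta\lambda .$$

Thus $\rho+p=8\alpha\beta/F$. The Einstein and Euler equations are

$$(r_u/F)_u=-r\alpha^2/F,\qquad (r_v/F)_v=-r\beta^2/F, \tag{2}$$

$$(r\nu)_v=-(r\lambda)_u=\tfrac14F(1-r^2W),\quad\text{i.e.}\quad \nu_v=-\lambda_u=\frac{F}{4r}(\mu-r^2W), \tag{3}$$

$$(\ln F)_{uv}=\frac{F\mu}{2r^2}-2\alpha\beta, \tag{4}$$

$$2\alpha[(r\alpha)_v-\nu\beta]=-\tfrac14rFW_u,\qquad 2\beta[(r\beta)_u+\lambda\alpha]=-\tfrac14rFW_v. \tag{5}$$

They keep their form when $u$ and $v$ are separately relabelled, and $a,b,\mu$ are then unchanged. From (2), (3) and the definitions,

$$(r\mu)_v=r^2\lambda\,[W+(1-\mu)b^2],\qquad \tfrac12(\rho+p)=(1-\mu)ab. \tag{6}$$

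Eqns (2) are propagated by the others. The first says that

$$\mathcal C=(rr_u)_u-r_u^2-rr_u(\ln F)_u+r^2\alpha^2$$

vanishes. Eqns (3) and (4) give $\mathcal C_v=(r^2\alpha^2)_v-2r\nu\alpha\beta+\frac14r^2FW_u$, which is zero by (5). The second is treated symmetrically.

For a stiff fluid $W=0$, and (5) becomes

$$(r\alpha)_v=\nu\beta,\qquad -(r\beta)_u=\lambda\alpha. \tag{7}$$

Hence $d\phi=\alpha\,du+\beta\,dv$ and $dn=r^2(\beta\,dv-\alpha\,du)$ are closed forms. The function $\phi$ is the usual velocity potential [16]. The function $n$ is constant on fluid lines and increases outward. In these comoving coordinates the metric is orthogonal:

$$ds^2=\frac{d\phi^2}{\rho}-\frac{dn^2}{\rho r^4}-r^2d\omega^2. \tag{8}$$

For prescribed $W$ and $r>0$, eqns (3)–(5) form a semilinear system in which each unknown has a given derivative along one null direction. We use the standard theory of such systems [17]. Smooth data on a compact timelike segment determine a unique smooth solution near it. This solution continues through the null triangle based on the segment as long as the unknowns stay in a compact subset of the domain of the right-hand sides. *Outward* will mean increasing $v$ or decreasing $u$.

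The theorem rests on two lemmas.

**Lemma 1:** *Let $\Gamma$ be a smooth timelike curve along which $u$ and $v$ both range over $\mathbb R$. Suppose that a smooth stiff fluid solution is given on and just inside $\Gamma$, and that on $\Gamma$*

$$r,\lambda,\nu>0,\qquad \mu\ge0,\qquad 0<a,b\le M. \tag{9}$$

*Then the solution extends uniquely and smoothly to the whole region outside $\Gamma$, and (9) holds throughout.*

**Proof:** Relabel $u$ so that $x$ is constant on $\Gamma$. Fix a compact null triangle based on $\Gamma$, and solve (3), (4), (7) towards increasing $x$. We estimate the solution for as long as it exists.

By (3), $r\nu$ increases with $v$, and $r\lambda$ increases as $u$ decreases. So $\lambda,\nu>0$, $\mu<1$, and $r$ increases outward. Then (6) gives $\mu\ge0$, whence $\nu_v=-\lambda_u\ge0$. By (7), neither $\alpha$ nor $\beta$ can have a first zero. Dividing $r\alpha$ by $\nu$ and $r\beta$ by $\lambda$, we therefore obtain

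$$(ra)_v\le\beta=\lambda b,\qquad -(rb)_u\le\alpha=\nu a. \tag{10}$$

For any $M'>M$ this reads

$$[r(a-M')]_v\le\lambda(b-M'),\qquad -[r(b-M')]_u\le\nu(a-M').$$

So there is no first value of $x$ at which $a$ or $b$ reaches $M'$. This proves (9).

It remains to exclude blow-up. The potential $\phi$ increases to the future along null rays, and each point of the triangle is joined to the base by one past-directed and one future-directed null segment. Hence the oscillation of $\phi$ is at most its oscillation $D$ on the base. By (10), $ra$ and $rb$ exceed their maxima on the base by at most $D$. Eqns (2) read

$$\big(\ln (F/\lambda)\big)_v=(rb)\,\phi_v,\qquad -\big(\ln (F/\nu)\big)_u=(ra)\,\phi_u,$$

so $F/\lambda$ and $F/\nu$ are bounded. Since $4\lambda\nu\le F$, this bounds $\nu$ and $\lambda$, and then $F,r,\alpha,\beta$. Monotonicity bounds $r,\lambda,\nu$ away from zero, and hence $F$ too. Finally (4) bounds the first derivatives of $\ln F$. The solution thus fills the triangle, and such triangles exhaust the region. ∎

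**Lemma 2:** *Let (1) be a smooth perfect fluid solution on all of $\mathbb R^4$, with $F=1$ at the centre. Suppose that $0\le p\le\rho$, $\lambda,\nu>0$ and $0<a,b\le M$. Suppose also that $r\to\infty$ along every radial null ray followed outward, to the future or to the past. Then the solution is a non-singular spherical model.*

**Proof:** Causal curves have $|dx|\le|dt|$, so the slices $t=\text{const}$ are Cauchy surfaces. From (6),

$$0\le W\le\tfrac12(\rho+p)\le M^2,\qquad 0\le\mu\le\tfrac23M^2r^2 .$$

The curvature components in the fluid frame are linear combinations of $\rho$, $p$ and $\mu/r^2$, so the invariants are bounded. Also

$$|r_ur_v|\le\tfrac14F,\qquad |r_{uv}|\le\tfrac14M^2rF,\qquad |(\ln F)_{uv}|\le\tfrac12M^2F. \tag{11}$$

Put $r_0=1/(4M)$ and call $r\le2r_0$ the tube. There $\mu\le1/6$, and (3) gives $|(\ln\nu)_v|\le\frac65M^2rr_v$, with a similar bound for $\lambda$. Since $\lambda=\nu=\frac12$ at the centre,

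$$\tfrac14\le\lambda,\nu\le1,\qquad F\ge\tfrac14\qquad\text{in the tube.} \tag{12}$$

Consider a future-directed causal geodesic with affine parameter $s$, angular momentum $L$ and squared norm $e\in\{0,1\}$. With $V=e+L^2/r^2$, its equations are

$$F\dot u\dot v=V,\qquad F\ddot u+F_u\dot u^2=V_v,\qquad F\ddot v+F_v\dot v^2=V_u. \tag{13}$$

Together with (2) and (3) they give

$$\ddot r=-r(\alpha^2\dot u^2+\beta^2\dot v^2)-\frac{V}{2r}(\mu-r^2W)+(1-\mu)\frac{L^2}{r^3}\le\frac{L^2}{r^3}. \tag{14}$$

The inequality holds because $\alpha^2\dot u^2+\beta^2\dot v^2\ge\frac14(\rho+p)V\ge\frac12WV$.

Suppose that the geodesic is future inextendible and that $s$ has a finite supremum. Then $t\to\infty$, so $v\to\infty$. If $u$ stayed below some $u_*$, we would have $r\ge r(u_*,v)\to\infty$, which (14) forbids. Hence $u\to\infty$. In particular the geodesic is not radial and null, so $V>0$.

We next bound the area lying to the inner side of a short segment of the geodesic. Extend $F$ evenly and $r$ oddly to $x<0$. Choose a smooth, positive, non-increasing function $\hat V(r)$, equal to $V$ for $r\ge r_0$ and to a constant $V_0$ for $r\le r_0/2$. Both $r(\ln\hat V)'$ and $(\ln\hat V)''$ are bounded. So (11) gives $|(\ln F\hat V)_{uv}|\le C_0F$ on the whole plane, for some constant $C_0>0$.

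Take a segment that lies in $r\ge r_0$, and measure $s$ from its start. For $s'\le s''$ define

$$Z(s',s'')=\ln\frac{F\hat V\,\dot u(s'')\,\dot v(s')}{V(s')V(s'')},\qquad \mathcal A(s)=\iint_{0\le s'\le s''\le s}F\,\dot u(s'')\,\dot v(s')\,ds'ds'',$$

where $F$ and $\hat V$ are evaluated at $(u(s''),v(s'))$. Thus $\mathcal A$ is the integral of $F\,du\,dv$ over the region swept out by these points.

By (13), $Z$ and $\partial Z/\partial s''$ vanish at $s'=s''$. Integrating the mixed derivative of $Z$ gives $|Z|\le C_0\mathcal A(s'')$. Since $r$ decreases with $u$, we have $\hat V\ge V(s')$, so the integrand of $\mathcal A$ is at most $V_0\exp Z$. Therefore $\mathcal A\le\frac12V_0s^2\exp(C_0\mathcal A)$. For $s\le\delta=(2C_0V_0)^{-1/2}$ this prevents $C_0\mathcal A$ from reaching 1, and so

$$\mathcal A(s)\le2V_0s^2\qquad(s\le\delta). \tag{15}$$

The constants do not depend on the segment. There are now three possibilities.

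(i) Eventually $r\ge r_0$. Take a final segment of length less than $\delta$. Since $u,v\to\infty$, the swept region contains all points with $v(0)\le v\le u$. It thus contains an infinite part of the strip $-r_0\le x\le0$, on which $F\ge\frac14$ by (12). This contradicts (15).

(ii) There are infinitely many disjoint segments in $r\ge r_0$ that start and end at $r_0$ and reach $2r_0$. On one of them let $(u_1,v_1)$ be the first point with $r=2r_0$. By (12), $v$ gains at least $r_0$ before this point, and $u$ gains at least $r_0$ after it. The swept region therefore contains $[u_1,u_1+r_0]\times[v_1-r_0,v_1]$, which lies in the tube by (12). So $\mathcal A\ge r_0^2/4$. By (15) the lengths of these segments have a positive lower bound, which is impossible.

(iii) Eventually $r\le2r_0$. Put $P=\nu\dot u$ and $Q=\lambda\dot v$, so that $\dot r=Q-P$ and $4PQ=(1-\mu)V$. By (14),

$$\frac{d(r\dot r)}{ds}=(P+Q)^2-r^2(a^2P^2+b^2Q^2)-\tfrac12V(\mu-r^2W)-(1-\mu)e\ \ge\ \tfrac34(P+Q)^2-1.$$

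Passages through the centre cause no difficulty, since $r^2$ is smooth. If $r\dot r$ were unbounded above, it would tend to $+\infty$. Then $r$ would eventually increase, and (14) would bound $\dot r$, a contradiction. Hence $\int(P+Q)^2ds<\infty$. But $\dot t\le2(P+Q)$ by (12), so $t$ is bounded, again a contradiction.

The geodesic is therefore future complete. The hypotheses are invariant under time reversal, which gives past completeness. ∎

We can now state the main result.

**Theorem:**

(a) *Let $\rho_c$ be any bounded, smooth, positive function on $\mathbb R$. Up to isometry there is exactly one spherical model with $p=\rho$ whose central density, as a function of proper time, is $\rho_c$. It is non-singular, and $0<\rho\le\sup\rho_c$ everywhere. Every non-singular spherical model with $p=\rho$ arises in this way.*

(b) *Let $ds^2=S^2(d\eta^2-d\chi^2-\chi^2d\omega^2)$ be a smooth expanding FLRW model, defined for all cosmic times $T>0$, with $w\rho\le p\le\rho$ for a constant $w>0$. Let $T_0>0$ and $\eta_0=\eta(T_0)$. There is a non-singular spherical model with $0<p\le\rho$ which contains, for some $\chi_0>0$, the region*

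$$T>T_0,\qquad \chi<\chi_0+\tfrac14w(\eta-\eta_0) \tag{16}$$

*of the FLRW model. Every fluid line enters this region and remains in it.*

**Proof:** We begin with (a), and first solve the equations near the centre. Label $u$ and $v$ by proper time on the centre. There $F=1$, $\lambda=\nu=\frac12$ and $\phi=f(t)=\int_0^t\sqrt{\rho_c}$.

Put $\kappa=F/(4\lambda)$ and $q=\nu_v/r$. Eqn (3) gives $r\nu_v=\lambda(\kappa-\nu)$ and $[r(\kappa-\nu)]_v=r\kappa_v$. With (2) and (7), every smooth solution therefore satisfies

$$r_{uv}=-qr,\qquad (r\phi)_{uv}=-q\,r\phi, \tag{17}$$

$$\kappa=\tfrac12\exp\int_u^v\frac{r\phi_v^2}{\lambda}\,dv',\qquad q=\frac{\lambda}{r^3}\int_u^v\frac{r^2\kappa\,\phi_v^2}{\lambda}\,dv'. \tag{18}$$

We work on a square $J\times J$, so that $x$ takes both signs. Write $(r,r\phi)=xX$ with $X=(R,\Phi)$. Then $\phi=\Phi/R$ and $\lambda=\frac12R+xR_v$, and (18) becomes

$$\kappa=\tfrac12\exp\Big(2x^2\int_0^1z\,\frac{R\phi_v^2}{\lambda}\,dz\Big),\qquad q=\frac{2\lambda}{R^3}\int_0^1z^2\,\frac{R^2\kappa\,\phi_v^2}{\lambda}\,dz,$$

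with integrands evaluated at $(u,u+2xz)$. These formulae are regular at $x=0$. Eqns (17) with the central values are equivalent to

$$X=X_0+K(qX),\qquad X_0=\Big(1,\ \int_0^1f(u+2xy)\,dy\Big), \tag{19}$$

where

$$Kg=4x^2\iint_{0\le y\le z\le1}(z-y)\,g(u+2xy,\,u+2xz)\,dy\,dz .$$

The operator $K$ gains one derivative, because

$$(Kg)_v=-\frac{Kg}{2x}+2x\int_0^1(1-y)\,g(u+2xy,v)\,dy,\qquad (Kg)_u=\frac{Kg}{2x}-2x\int_0^1z\,g(u,u+2xz)\,dz. \tag{20}$$

Thus $K:C^0\to C^1$ has norm $O(|J|)$. For $|J|\le1$, on the ball $\|X-X_0\|_{C^1}\le\frac14$ we have $R\ge\frac34$ and $\lambda\ge\frac14$. On this ball $X\mapsto qX$ is bounded and Lipschitz from $C^1$ to $C^0$. So (19) is a contraction when $J$ is a short enough interval about any given time.

The iterates $X_j$ are smooth. Measure $k$th derivatives as multilinear forms in the norm $\max(|u|,|v|)$. All arguments in the integrals are convex combinations of $u$ and $v$, so these substitutions do not increase the norms. Differentiating (20) $k$ times gives

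$$\|D^{k+1}X_{j+1}\|\le C|J|\,\|D^{k+1}X_j\|+C_k .$$

Here $C_k$ depends on $f$ and on a $C^k$ bound for $X_j$. The constant $C$ is independent of $k$, since the highest derivative enters only through the first-order term of the chain rule. Take $C|J|\le\frac12$. By induction the iterates are bounded in every $C^k$, so the fixed point is smooth.

We check that it solves all the field equations, with $F=4\lambda\kappa$, $\alpha=\phi_u$ and $\beta=\phi_v$. The first of (18) is the second of (2), and (17) gives (7). With $I=\int_u^vr\kappa_v\,dv'$ we have $\nu_v=\lambda I/r^2=(\kappa-I/r)_v$. Hence $\nu=\kappa-I/r$ and $(r\nu)_v=\lambda\kappa$, which is (3). Differentiating $(\ln\lambda)_u=-(\kappa-\nu)/r$ and $(\ln\kappa)_v=(r\beta)^2/(r\lambda)$ gives

$$(\ln\lambda)_{uv}=2q-\kappa\beta^2/\lambda,\qquad (\ln\kappa)_{uv}=\kappa\beta^2/\lambda-2\alpha\beta .$$

Their sum is (4). Finally $\mathcal C_v=0$, and $\mathcal C=0$ at the centre, so the first of (2) holds.

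Any smooth solution with these central values satisfies (19), and so lies in the above ball on small squares. It is therefore unique near the centre, and the local solutions patch together. The reflection $(r,F,\phi)(u,v)\mapsto(-r,F,\phi)(v,u)$ preserves the field equations and the central values. By uniqueness $R$, $F$ and $\phi$ are even in $x$, so the solution is smooth in four dimensions.

At the centre $a=b=\sqrt{\rho_c}$. Given $M>\sup\sqrt{\rho_c}$, continuity and (6) give (9) between the centre and a nearby timelike curve $\Gamma$. Lemma 1 extends the solution to all of $u\le v$. By (3), $\lambda,\nu\ge\frac12$, so Lemma 2 applies and the model is non-singular. Since $M$ was arbitrary, (6) gives

$$0<\rho\le(1-\mu)\sup\rho_c. \tag{21}$$

The two uniqueness statements also show that the solution on a triangle $t_1\le u\le v\le t_2$ depends only on the values of $\rho_c$ on $[t_1,t_2]$. We call this property *locality*.

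Now take any stiff spherical model with central density $\rho_c$, and two central events $t_1<t_2$. Consider the set of $t\in[t_1,t_2]$ for which the triangle over $[t_1,t]$ lies in the model. It is non-empty and open. It is also closed, because these triangles lie in the compact set $J^+(t_1)\cap J^-(t_2)$. So the model contains all the triangles, and by locality their union is the solution just constructed. A timelike geodesically complete spacetime is inextendible [18], so that union is the whole model.

In a non-singular model the centre is a geodesic, hence complete, and the density is bounded with the scalar curvature. This proves (a).

We turn to (b). The plan is to join the FLRW region to a stiff exterior across a moving front. Smoller and Temple [19] joined FLRW to a static exterior across a shock. Here the exterior is dynamical and the front is smooth.

The Hubble rate obeys $\rho=3H^2$ and $d(1/H)/dT=\frac32(1+p/\rho)$. Going back from $T_0$, raise $p/\rho$ smoothly to 1 within a short time. The FLRW model is then unchanged for $T\ge T_0$ and stiff on an earlier interval $[t_1,t_2]$. Let $\mathcal M_0$ be a model from (a) with the same central density on that interval.

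Label $u,v$ in both spacetimes by central proper time. By locality they agree on $\Delta=\{t_1<u\le v<t_2\}$. Using $\mathcal M_0$ on $v<t_2$ and FLRW on $u>t_1$, we obtain a smooth solution on the union of these two sets. Denote its function $W$ by $W_0$.

Put $c=w/4$. Choose an event $(\eta_1,\chi_1)$ in $\Delta$ with $0<Hr\le\frac12$. Let $\Sigma$ be the curve $\chi=\chi_1+c(\eta-\eta_1)$ to its future. Continue $\Sigma$ to the past in $\mathcal M_0$ as a smooth timelike curve that avoids the centre and eventually has constant $x$. The solution is defined inside and near $\Sigma$.

Since $S$ is concave in $T$, we have $\eta\to\infty$ as $T\to\infty$. Moreover

$$\frac{d}{d\eta}\frac1{SH}=\tfrac12\Big(1+\frac{3p}{\rho}\Big)\in[\tfrac12,2].$$

So on the future part of $\Sigma$, $Hr=SH\chi$ stays between a positive constant and $\frac12$. In FLRW, $\lambda$ and $\nu$ are positive multiples of $1+Hr$ and $1-Hr$, and $a,b=\sqrt{(\rho+p)/2}\,/(1\mp Hr)$. As $\rho$ decreases with time, (9) holds for some $M$ on $\Sigma$ and between $\Sigma$ and the centre.

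Now relabel $u,v$ by proper time along $\Sigma$, which ranges over $\mathbb R$. Write $u=\tau-\xi$ and $v=\tau+\xi$, so that $\xi=0$ and $F=1$ on $\Sigma$. Define

$$A=r^2(\alpha^2-\tfrac14FW),\qquad B=r^2(\beta^2-\tfrac14FW).$$

Fluid lines have $d\xi/d\tau=(\alpha-\beta)/(\alpha+\beta)$. On the future part of $\Sigma$ this equals $-c$, and so

$$A=\frac{r^2(p-c\rho)}{4(1+c)},\qquad B=\frac{r^2(p+c\rho)}{4(1-c)},\qquad 0<A<B. \tag{22}$$

On the past part $W_0=0$, so $A,B>0$ there too. Eqns (5) become

$$\begin{aligned}A_v&=2r\nu\alpha\beta-\tfrac14(r^2F)_vW-\tfrac14r^2FW_\tau,\\ B_u&=-2r\lambda\alpha\beta-\tfrac14(r^2F)_uW-\tfrac14r^2FW_\tau .\end{aligned} \tag{23}$$

They contain no derivative of $W$ across $\Sigma$, and this allows us to switch $W$ off in a thin layer.

Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, equal to 1 near $(-\infty,0]$ and to 0 near $[1,\infty)$. In the layer $0\le\xi\le\varepsilon(\tau)$ prescribe $W=\vartheta(\xi/\varepsilon)W_0$. We can choose a smooth $\varepsilon>0$ with $\varepsilon+|\varepsilon'|$ below any given positive continuous function, by summing a partition of unity with small coefficients. In particular we take $\varepsilon+|\varepsilon'|\le c/4$.

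Solve (3), (4), (23) outward from $\Sigma$ for

$$Y=\big(r,\ r_u,\ r_v,\ \ln F,\ (\ln F)_u,\ (\ln F)_v,\ A,\ B\big).$$

Let $h(\tau)>0$ be continuous, and so small that the inequality

$$|Y(\tau,\xi)-Y(\tau,0)|\le h(\tau) \tag{24}$$

keeps $r,\lambda,\nu,A,B$ above half their values on $\Sigma$. While (24) holds, the right-hand sides are bounded by $C(\tau)(1+|\varepsilon'|/\varepsilon)$, with $C$ continuous and independent of $\varepsilon$.

The two null segments from a point $(\tau,\xi)$ of the layer back to $\Sigma$ stay in the layer. They have $\xi$-length at most $\varepsilon(\tau)$, and along them $\varepsilon\ge\frac34\varepsilon(\tau)$. Integrating along them gives, with a new $C$,

$$|Y(\tau,\xi)-Y(\tau,0)|\le C(\tau)\sup_{|\tau'-\tau|\le1}(\varepsilon+|\varepsilon'|)(\tau').$$

Choose $\varepsilon$ to make this less than $h/2$. By continuity the solution fills the layer and obeys (24), however small $h$ was chosen. Eqns (2) propagate. By uniqueness the solution agrees with the given one near $\Sigma$, so the join is smooth.

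In the layer $W\ge0$, so $p\le\rho$. Since $A,B>0$ we have $4\alpha\beta/F>W$, which says that $p>0$. Eqn (6) gives $\mu\ge0$. From $r^2\alpha^2\le A+\frac14r^2FW_0$ and its analogue for $\beta$, we see that $a,b\le2M$ if $h$ and $\varepsilon$ are small. Lemma 1 now continues the solution from the outer edge $\Sigma'$ of the layer, as a stiff fluid, to the rest of $\mathbb R^4$.

Along a future outgoing ray, $r$ eventually exceeds its value at the point of $\Sigma$ with the same $v$, so $r\to\infty$. In the original labels $W=0$ for $u\le t_1$, so $\nu\ge\frac12$ there, and $r\to\infty$ along past outgoing rays too. By Lemma 2 the model is non-singular. It contains the region (16) by construction.

It remains to follow the fluid lines. In the future part of the layer $B>A$ for small $h$, so

$$\frac{\beta^2}{\alpha^2}=\frac{B+\frac14r^2FW}{A+\frac14r^2FW}\ge\frac{B+\frac14r^2FW_0}{A+\frac14r^2FW_0}.$$

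For small $h$ and $\varepsilon$ the right side is close to its value on $\Sigma$, and then $d\xi/d\tau\le-c/2$. Since $|\varepsilon'|\le c/4$, a fluid line that meets this part of the layer crosses it inward. It then stays at fixed $\chi$ in the FLRW region.

Along $\Sigma'$ the label $n$ of the stiff exterior satisfies

$$\frac{dn}{d\tau}=r\big[(1+\varepsilon')\sqrt B-(1-\varepsilon')\sqrt A\,\big].$$

For small $h$ and $\varepsilon'$ this is at least half the value of $r(\sqrt B-\sqrt A)$ on the future part of $\Sigma$. By (22), that value is at least $\frac12cr^2\sqrt\rho=\frac{\sqrt3}2c\,r\,(Hr)$, which has a positive lower bound. So $n\to\infty$ along $\Sigma'$. As $n$ increases outward and is constant on fluid lines, no fluid line can stay outside $\Sigma'$ for ever. This proves (b). ∎

We now describe some members of the family (a).

Take $\rho_c=1/(3t^2)$ for $t\ge1$, with any bounded, smooth, positive continuation to the past. By locality the model is exactly the flat stiff FLRW universe in the whole future light cone $u\ge1$. The comoving lines in this cone carry every value of $n$, and $n$ is strictly increasing on each slice. Hence every fluid line enters the cone, after which its shear, acceleration and Weyl curvature vanish. This gives isotropisation with a single equation of state throughout spacetime. The same argument applies to the open stiff FLRW model. If $\rho_c$ is even, a contracting FLRW region is followed by an expanding one.

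If $\rho_c$ is periodic, uniqueness makes the whole spacetime periodic. These are oscillating non-singular spherical universes of perfect fluid, whereas those of [10] need anisotropic pressure and heat flux.

Suppose that $\rho_c$ attains its supremum at just one instant, as can be arranged in the first example. Since $\mu>0$ off the centre, (21) shows that $\rho$ is greatest at just one event. Every Killing flow fixes this event and the fluid velocity there. The Killing algebra is therefore exactly $so(3)$, and the model admits no $G_2$.

The metric (8) is separable only when it is static. Indeed, if it is separable, regularity at the centre forces the radial and angular scale factors to share one time dependence $S$. If $S$ is not constant, the momentum constraint makes the lapse independent of position, as in the Corollary of [5]. The Raychaudhuri equation then makes $S$ positive and strictly concave for all proper time, which is impossible. The static members, with $\rho_c$ constant, are known [20], and the uniqueness statement of [5] has to be read as excluding them.

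Thus the need for $G_2$ symmetry and the failure to isotropise both come from separability. Neither is forced by a perfect fluid source, the energy conditions and the absence of singularities. Part (b) covers radiation, and every law $p=w\rho$ with $0<w\le1$.

The results have limits. The classification is confined to spherical stiff fluids. Part (b) excludes dust, and imposes no barotropic law in the transition layer. Isotropisation occurs along every fluid line, but it is not uniform in space. The exact FLRW region cannot in fact extend beyond the Hubble radius, for it would then contain a past-trapped sphere, and Penrose's theorem [1] would force incompleteness. Whether a non-singular universe with $p=\rho/3$ everywhere can approach FLRW remains open.
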